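\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}

\theoremstyle{definition}
\newtheorem*{xthm}{Theorem}
\newtheorem*{xrem}{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\baselineskip=17pt

\title{An elementary proof of Stirpe's counterexample with class number one}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We give a short proof of Stirpe's theorem that there is a function field over $\F_2$ of genus $4$ and class number one.
The field is obtained from a Kummer equation over $\F_{16}$, and its class number is read off from a single evaluation of that equation.
The proof needs no class field theory, no zeta function and no enumeration of places.
\end{abstract}

\subsection*{Introduction}

In \cite{st} Stirpe proved the following result, which contradicts \cite{lemaqu}, Section 2.

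\begin{xthm}
There is a function field with constant field $\F_2$, genus $4$ and class number one.
\end{xthm}

Stirpe finds the field inside a ray class field of degree $105$, tests the Frobenius automorphisms of eight places, and applies a criterion that Madan and Queen \cite{maqu} derived from the zeta function.
Rzedowski-Calder\'on and Villa-Salvador \cite{rzvi} test the same eight places in the constant field twists of a cyclotomic function field.
Mercuri and Stirpe \cite{mest}, and Shen and Shi \cite{shsh}, also find the field by searching through intersections of a quadric and a cubic.
These three later papers prove uniqueness as well, which we do not discuss.

Our field is Stirpe's, as the final Remark shows, but the verification is different.
Riemann's inequality reduces the problem to finding the rational points over $\F_{16}$ only.
We then write the curve so that the right side of its equation, at a point $a\in\F_{16}$, is essentially a value of the characteristic polynomial of $a$. This treats all $a$ at once.
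Bounding the class number by counting effective divisors is a classical idea, and Kummer generators with exponents $1,q,q^2,\dots$ are familiar from Thakur's Gauss sums \cite{th}.

Besides Galois theory and the Hurwitz formula, we use three textbook facts (see \cite{sti}, Proposition 3.7.3, Lemma 5.1.9 and Theorem 1.4.17).
\begin{itemize}
\item[(a)] If $f\in\F_{16}(x)^*$ has valuation prime to $5$ at some place, then $y^5=f$ defines a cyclic extension of degree $5$ with constant field $\F_{16}$. The places where the valuation of $f$ is prime to $5$ are totally ramified and the others are unramified.
\item[(b)] A constant field extension of degree $n$ of a function field over a finite field is unramified and preserves the genus. Above a place of degree $d$ there are $\gcd(d,n)$ places, each of degree $d/\gcd(d,n)$.
\item[(c)] In genus $g$, every divisor of degree at least $g$ is linearly equivalent to an effective divisor (Riemann's inequality).
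\end{itemize}

\subsection*{The counterexample}

Let $K=\F_2(x)$ and $K'=\F_{16}(x)$. Let $\zeta\in\F_{16}$ be a primitive fifth root of unity. Its minimal polynomial over $\F_2$ is $\Phi(T)=T^4+T^3+T^2+T+1$, so $\zeta,\zeta^2,\zeta^3,\zeta^4$ are linearly independent over $\F_2$. Define $L=K'(y)$ by
\[
y^5=f(x),\qquad f(x)=\zeta^{-1}(x+\zeta)(x^2+\zeta)(x^4+\zeta)(x^8+\zeta).
\]
The polynomial $f$ has degree $15$, and its zeros are the four roots $\zeta,\zeta^3,\zeta^4,\zeta^2$ of $\Phi$, with multiplicities $1,2,4,8$. By (a), $L/K'$ is totally ramified at these four places and unramified elsewhere. Hence $2g-2=-10+4\cdot4$, and $L$ has genus $g=4$.

\medskip
\emph{The field $F$.}
Let $\sigma$ be the generator of $\mathrm{Gal}(K'/K)$ that squares the constants. Since $(x+\zeta^2)^{16}=x^{16}+\zeta^2$, we have
\[
\sigma(f)\,(x+\zeta^2)^{15}=\zeta^{-2}(x^2+\zeta^2)(x^4+\zeta^2)(x^8+\zeta^2)(x^{16}+\zeta^2)=f^2 .
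\]
So $\sigma$ extends to $L$ by $\sigma(y)=y^2/(x+\zeta^2)^3$, and $L/K$ is Galois of degree $20$. Let $F$ be the fixed field of a Sylow $2$-subgroup. Then $[F:K]=5$ is prime to $[K':K]=4$, so $F\cap K'=K$ and $L=F\,\F_{16}$. Thus $F$ has constant field $\F_2$, and it has genus $4$ by (b).

\medskip
\emph{The only places of $L$ of degree one are the four places ramified over $K'$.}
No such place lies above $x=\infty$, because the residue $b\in\F_{16}$ of $y/x^3$ would satisfy $b^5=\zeta^{-1}$ and so $b^{15}\neq 0,1$.
Suppose then that $f(a)=b^5$ with $a,b\in\F_{16}$. We must show that $\Phi(a)=0$. Let
\[
P(T)=(T+a)(T+a^2)(T+a^4)(T+a^8)=T^4+c_3T^3+c_2T^2+c_1T+c_0
\]
be the characteristic polynomial of $a$, which lies in $\F_2[T]$. By the definition of $f$ we have $f(a)=\zeta^{-1}P(\zeta)$. Therefore
\begin{align*}
f(a)&=\zeta^3+c_3\zeta^2+c_2\zeta+c_1+c_0\zeta^4,\\
f(a)^4&=\zeta^2+c_3\zeta^3+c_2\zeta^4+c_1+c_0\zeta .
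\end{align*}
These are equal, since $b^{20}=b^5$. Linear independence gives $c_3=1$ and $c_2=c_0$.
The trace $c_3$ of $a$ is not zero, so $a\notin\F_2$ and $P$ has no root in $\F_2$. Hence $c_2=c_0=P(0)=1$, and then $c_1=P(1)=1$. So $P=\Phi$, as required.

\medskip
\emph{The class number of $F$ is one.}
By (b), the four places just found are exactly those above the places of $F$ of degree $1$, $2$ or $4$. All four lie above the place $\mathfrak m=(\Phi(x))$ of $K$, which has degree $4$. So $F$ has no place of degree $1$ or $2$, and exactly one place $Q$ of degree $4$. An effective divisor of degree $4$ cannot contain a place of degree $3$, as the remainder would be a place of degree $1$. Hence $Q$ is the only effective divisor of degree $4$.
If $D$ is any divisor of degree zero, (c) now shows that $D+Q$ is equivalent to $Q$. So $D$ is principal, and the Theorem is proved. \qed

\begin{xrem}
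The proof is complete without this Remark, in which we identify $F$ with both of the fields in \cite{st}.

The automorphism $\sigma$ commutes with the generator $y\mapsto\zeta y$ of $\mathrm{Gal}(L/K')$, so $F/K$ is cyclic. It is tamely ramified at $\mathfrak m$ and unramified elsewhere.
Let $p\in\F_2[x]$ be irreducible of odd degree $d$, with root $a$. Then $p$ remains irreducible over $\F_{16}$. Since $4$ and $5$ are coprime, $(p)$ splits in $F/K$ if and only if it splits in $L/K'$, that is, if and only if $f(a)$ is a fifth power in $\F_{16^d}$. This holds exactly when the norm of $f(a)$ to $\F_{16}$ is a fifth power. The elements $a,a^2,a^4,a^8$ are roots of $p$, so this norm is $\zeta^{-d}p(\zeta)^4=p(\zeta)^5/(\zeta^dp(\zeta))$. Hence
\[
(p)\text{ splits in }F/K\iff \zeta^dp(\zeta)\in\F_4=\{0,\ 1,\ \zeta+\zeta^4,\ \zeta^2+\zeta^3\}.
\]
For $x^3+x+1$ and $x^3+x^2+1$ the values of $\zeta^dp(\zeta)$ are $\zeta+\zeta^3+\zeta^4$ and $\zeta^2+\zeta^4$. So $F$ has no place of degree $3$ either.

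Now put $t=x/(x+1)$ or $t=1/(x+1)$. In both cases $K=\F_2(t)$ and $t^4+t+1=\Phi(x)/(x+1)^4$, so $\mathfrak m=(t^4+t+1)$.
In the first case the place $S=(t^7+t^4+1)$ is given by $p=x^7+(x+1)^3$, and $\zeta^7p(\zeta)=\zeta+\zeta^4$.
In the second case the place $S=(t^7+t^3+1)$ is given by $p=x^4+(x+1)^7$, and $\zeta^7p(\zeta)=1$.
Either way $S$ splits in $F$, so $F$ lies in the ray class field $K_S^{\mathfrak m}$ of conductor $\mathfrak m$ in which $S$ splits. That field is abelian of degree $105$ over $K$ (see \cite{au00}, Example 1.5), so $F$ is its unique subfield of degree $5$ over $K$.
\end{xrem}

\small
\begin{thebibliography}{HD}

\baselineskip=17pt

\bibitem{au00} R. Auer, \emph{Ray class fields of global function fields with many rational places}, Acta Arithmetica 95, 97--122 (2000).
\bibitem{lemaqu} J. Leitzel, M. Madan, C. Queen, \emph{Algebraic function fields with small class number}, Journal of Number Theory 7, 11--27 (1975).
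\bibitem{maqu} M. Madan, C. Queen, \emph{Algebraic function fields of class number one}, Acta Arithmetica 20, 423--432 (1972).
\bibitem{mest} P. Mercuri, C. Stirpe, \emph{Classification of algebraic function fields with class number one}, Journal of Number Theory 154 (2015), arXiv:1406.5365.
\bibitem{rzvi} M. Rzedowski-Calder\'on, G. Villa-Salvador, \emph{Congruence function fields with class number one}, arXiv:1412.4824 (2014).
\bibitem{shsh} Q. Shen, S. Shi, \emph{Function fields of class number one}, Journal of Number Theory 154 (2015), arXiv:1412.3505.
\bibitem{sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd edition, Springer, Berlin (2009).
\bibitem{st} C. Stirpe, \emph{A counterexample to `Algebraic function fields with small class number'}, Journal of Number Theory 143, 402--404 (2014), arXiv:1311.6318.
\bibitem{th} D. Thakur, \emph{Gauss sums for $\F_q[T]$}, Inventiones Mathematicae 94, 105--112 (1988).
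\end{thebibliography}
\end{document}
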